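# Entropy Jumps and the Number of Routes to Chaos for a Discontinuous Singular Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the family $y\mapsto Ay+B+C/y$, which contains Alexanian's singular generalization of the logistic map. A route to chaos that avoids period-doubling must start where the degree drops. At every Möbius map of the family we find all limit values of the topological entropy. Our main result counts the routes that lead to a given entropy $\beta$. Let $h_m$ solve $\sum_{j=1}^{m-1}e^{-jh}=1$. For $h_m<\beta\le h_{m+1}$, the real quadratic rational maps of entropy $\beta$ form, up to conjugacy, exactly $\frac12\sum_{k\le m}\varphi(k)$ connected components, where $\varphi$ is Euler's function. This sharpens the theorem of Filom and Pilgrim that the set is disconnected for $\beta>h_3$. We also determine all aperiodic maps of the family and disprove a conjecture on its periods.

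## 1. Introduction

The logistic map becomes chaotic through a cascade of period doublings [1], and its topological entropy is monotone in the parameter [2]. With several parameters, the corresponding question is whether the level sets of the entropy, the *isentropes*, are connected. They are for real polynomials with real critical points [3, 4].

Alexanian [5, 6] introduced a generalization of the logistic map that has a pole. From numerical studies he reported that it can reach chaos without period-doubling, and that some related maps have no periodic orbits. These are real quadratic rational maps, whose moduli space Milnor [7] divided into regions according to the shape of the graph. The isentropes are connected in the $(-+-)$-bimodal region [8] and in the unimodal region [9, 10]. Using the $(+-+)$-bimodal region, Filom and Pilgrim [11] proved that every isentrope with entropy strictly between $\log\frac{1+\sqrt5}{2}$ and $\log 2$ is disconnected. Their theorem is the closest to ours. It does not give the number of components, and it does not cover lower entropies.

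Here we compute the jumps of the entropy on routes that avoid period-doubling, and we find the exact number of components of every isentrope with entropy in $(0,\log2)$. Sec. 2 introduces the map and an entropy estimate. Sec. 3 treats the jumps (Theorem 1) and the count (Theorem 2). Sec. 4 classifies the aperiodic maps (Theorem 3), and Sec. 5 concludes.

## 2. The map and its entropy

The maps of [6] are

$$x_{n+1}=\mu x_n\frac{1-x_n}{\alpha-x_n}\tag{1}$$

and, more generally,

$$x_{n+1}=\tilde\mu\,\frac{(x_n-a)(b-x_n)}{c-x_n}.\tag{2}$$

In the variable $y=x-c$, map (2) becomes

$$F(y)=Ay+B+\frac Cy,\tag{3}$$

with $A=\tilde\mu$, $B=\tilde\mu(2c-a-b)-c$ and $C=\tilde\mu(c-a)(c-b)$. Every real triple with $A\neq0$ arises in this way, and we also allow the limit $A=0$. The discontinuity disappears on the circle $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$. We write $h$ for the topological entropy on this circle.

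If $AC<0$, then $F$ is a double covering and $h=\log2$ [12]. If $AC>0$, we call $F$ *folding*. Its critical points $\pm\sqrt{C/A}$ then cut the circle into two open arcs $J$ and $K$, named in either order. Each arc is mapped homeomorphically onto the complement of $\overline G$, where

$$G=(B-2\sqrt{AC},\,B+2\sqrt{AC}).$$

For folding maps, $h$ is the exponential growth rate of the number of turning points of $F^n$ [12], and it is continuous in the parameters [13].

Put $h_1=0$ and $h_\infty=\log 2$, and for $q\ge2$ define $h_q$ by

$$\sum_{j=1}^{q-1}e^{-jh_q}=1.\tag{4}$$

Thus $h_2=0$, $h_3=\log\frac{1+\sqrt5}2$, and $h_q$ increases to $\log2$. These are the entropies of the critically finite maps constructed in [11].

**Lemma 1.** *Let $F$ be folding, and let $g$ be a circle homeomorphism that equals $F$ on $\overline K$. If $g^j(J)\cap J=\emptyset$ for $0<j<q$, then $h\ge h_q$. If in addition $g^q(J)\supset J$, then $h=h_q$.*

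*Proof.* Each open lap of $F^n$ follows a single word of length $n$ in the letters $J,K$. Each turning point is determined by the first critical point it hits and the word it follows before that. Hence $h$ is the growth rate of the number of words followed by orbits.

We have $g(J)=G$. For $0\le j\le q-2$ the open set $g^{-j}(J)$ misses $\overline G$, so every point of $J$ has a backward orbit that spells $JK^j$. All concatenations of these blocks therefore occur, and by (4) their growth rate is $h_q$.

If $g^q(J)\supset J$, a point that follows $K^{q-1}J$ lies in $G$ and has no preimage. Every word is then a concatenation of the same blocks, apart from an initial $K^i$ and a final $JK^{i'}$. ∎

## 3. Approach to chaos

### a. Degenerate maps: $AC=0$

Known results show that chaos cannot set in at a folding map without the complete cascade. An interval map of positive entropy has all the periods $2^n$ [14], and a $C^1$ limit of maps with period $2^n$ has period $2^n$ or $2^{n-1}$ [15]. A route that avoids the cascade must therefore leave zero entropy at a point where $AC=0$.

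We leave the constant maps aside and take a parameter $P_0$ at which exactly one of $A,C$ vanishes. There $F$ is a Möbius map $M$, of entropy zero. Let $y_*$ be the pole that has been lost, so that $y_*=0$ if $C=0$ and $y_*=\infty$ if $A=0$. Let $q\in\{1,2,\dots,\infty\}$ be the period of $y_*$ under $M$. It is finite only in the following cases:

- $C=0$ and $B=0$, where $q=1$;
- $C=0$, $A=-1$ and $B\ne0$, where $q=2$;
- $A=0$ and $B^2=-4C\cos^2(\pi p/q)$, with $p/q\in(0,1)$ in lowest terms.

The special role of such rational parameters is familiar from complex dynamics [16, 17].

**Theorem 1.**

*(i) For each finite $k\le q$, all folding maps near $P_0$ have $h\ge h_k$.*

*(ii) Let $2\le q<\infty$. On any $C^1$ path that crosses $AC=0$ transversally at $P_0$, all folding maps close enough to $P_0$ have $h=h_q$.*

*(iii) The limit values of $h$ at $P_0$, taken over maps with $AC\neq0$, form exactly the interval $[h_q,\log2]$.*

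*Proof.* Use the coordinate $w=y$ if $y_*=0$, and $w=1/y$ if $y_*=\infty$. Then $F=\lambda w+B+\eta/w$, where $\{\lambda,\eta\}=\{A,C\}$ and $\eta$ vanishes at $P_0$. Let $\kappa=\sqrt{\eta/\lambda}$ and $J=\{|w|<\kappa\}$, and define the homeomorphism

$$g=2\lambda w+B\ \text{ on }J,\qquad g=F\ \text{ elsewhere}.\tag{5}$$

As the parameter $P$ tends to $P_0$, the arc $J$ shrinks to $y_*$ and $g\to M$ uniformly on the circle. Lemma 1 gives (i).

In (ii) we have $|P-P_0|=O(\kappa^2)$, and $M^q$ is the identity. The points $M^j(y_*)$ with $0<j<q$ differ from $y_*$, and near them $F$ depends smoothly on $P$. Hence $g^q(w)=2w+O(\kappa^2)$ on $J$, in the coordinate $w$. So $g^q(J)\supset J$, and Lemma 1 applies.

For $q=\infty$, (iii) follows from (i). For finite $q$, the folding maps in a small ball about $P_0$ form a connected set. On it $h$ takes the value $h_q$. This follows from (ii) if $q\geq2$, and if $q=1$ from the fact that folding maps with $B=0$ have zero entropy [8, Example 2.2]. Degenerate parameters of infinite period are dense, so by (i) $h$ also takes values arbitrarily close to $\log2$. Continuity and (i) finish the proof. ∎

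Map (1) has $(A,B,C)=(\mu,\ \mu(2\alpha-1)-\alpha,\ \mu\alpha(\alpha-1))$. A direct passage to chaos was described in [6] at the point $\alpha=\mu=1$. By Theorem 1, the entropy jumps from $0$ to its maximal value $\log2$ at *every* point of the lines $\alpha=0$ and $\alpha=1$ with $\mu\ne0,\pm1$. Intermediate jumps occur at $A=0$. For instance, $-1-1/y-\epsilon^2y$ has entropy exactly $h_3$ for all small $\epsilon\neq0$.

### b. The number of routes

For $A,C<0$, a change of scale brings (3) to the form

$$f(x)=\tau-\frac1x-\epsilon^2x,\qquad(\tau,\epsilon)\in H=\mathbb R\times(0,\infty).\tag{6}$$

The critical points are $c_1=1/\epsilon$ and $c_2=-1/\epsilon$, with values $\tau-2\epsilon$ and $\tau+2\epsilon$. From now on $K=(c_2,c_1)$ is the increasing lap. The closed $(+-+)$ region is defined by $G\subset K$, that is,

$$\Delta=\{(\tau,\epsilon)\in H:\ |\tau|+2\epsilon\le1/\epsilon\}.$$

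Its two *sides*, $f(c_1)=c_2$ and $f(c_2)=c_1$, meet at the *apex* $(0,1/\sqrt2)$. We call the line $\epsilon=0$ the *base*. It is not part of $\Delta$.

We regard two routes to the entropy $\beta$ as different if they arrive on different components of the isentrope.

**Theorem 2.** *Let $m\ge2$ and $h_m<\beta\le h_{m+1}$, and put $N_m=\sum_{k=1}^m\varphi(k)$.*

*(i) In $\Delta$, the set $\{h\le\beta\}$ is connected, and each of the sets $\{h\ge\beta\}$ and $\{h=\beta\}$ has exactly $N_m$ components.*

*(ii) In the moduli space of real quadratic rational maps, the isentrope $\{h=\beta\}$ has exactly $N_m/2$ components.*

The numbers in (ii) are $1,2,3,5,6,9,\dots$. In particular, the isentrope is connected if and only if $\beta\le\log\frac{1+\sqrt5}{2}$.

We first show that no component of $\{h\ge\beta\}$ or $\{h\le\beta\}$ is compact in $H$. We then construct curves that control these sets near the base, and finally we count.

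### c. One finite critical orbit

In this subsection we use the coordinate $z=\epsilon x$. The critical points become $\pm1$. The critical values $v_1=f(1)=\epsilon\tau-2\epsilon^2$ and $v_2=f(-1)=\epsilon\tau+2\epsilon^2$ are smooth coordinates on $H$, and

$$f=v_1L_1+v_2L_2,\qquad L_1(z)=\frac{(z+1)^2}{4z},\qquad L_2=1-L_1.\tag{7}$$

The set $E=\{-1,0,1\}$ divides $\mathbb R$ into three points and four intervals. The *itinerary* $\iota(z)$ lists the pieces visited by the orbit of $z$, and it stops at the first visit to $E$. We order itineraries lexicographically, reversing the comparison when the common initial word contains an odd number of decreasing intervals. Then $z<z'$ implies $\iota(z)\preceq\iota(z')$, strictly if either itinerary is finite. The following comparison is standard kneading theory [2, 3].

**Lemma 2.** *If two maps $f,\hat f$ of the form (7) satisfy $\iota(v_1)\preceq\hat\iota(\hat v_1)$ and $\iota(v_2)\succeq\hat\iota(\hat v_2)$, then $h(f)\le h(\hat f)$.*

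*Proof.* We show by induction on the length that each finite itinerary of $f$ occurs for $\hat f$. Let $z$ have itinerary $IW$, where $I$ is one of the positive intervals. Then $f(z)<v_1$, so $W\prec\hat\iota(\hat v_1)$. The point with $\hat f$-itinerary $W$ therefore lies in $(-\infty,\hat v_1)=\hat f(I)$, and it has a preimage in $I$. Negative intervals are treated in the same way with $v_2$. The turning points of $f^n$ correspond to the itineraries of length at most $n$ that end in $\pm1$, and the claim follows. ∎

Suppose that $\iota(v_i)$ is finite. Write $z_{i,n}=f^n(v_i)$, and let $k_i$ be the first $n\geq0$ with $z_{i,n}\in E$. With $L=(L_1,L_2)$ and $\mathbf e_i$ the $i$th unit vector, put

$$D_i(\rho)=\mathbf e_i+\sum_{n=1}^{k_i}\frac{\rho^n\,L(z_{i,n-1})}{(f^n)'(v_i)}.\tag{8}$$

By the chain rule, the gradient of $f^{k_i}(v_i)$ with respect to $(v_1,v_2)$ is $(f^{k_i})'(v_i)\,D_i(1)$.

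The next lemma adapts the positive transversality argument of Tsujii [18] and of Levin, Shen and van Strien [19]; see also [9]. We give the proof because we need it for all $\rho$, and also when only one itinerary is finite.

**Lemma 3.** *For $0\le\rho\le1$, the vectors $D_i(\rho)$ that are defined are linearly independent.*

*Proof.* Suppose that $\sum\xi_iD_i(\rho)=0$ is a nontrivial relation. Then $\rho>0$. Put $w_{i,n}=\xi_i\rho^n/(f^n)'(v_i)$ and consider the quadratic differential

$$\psi=\sum_i\sum_{n=0}^{k_i}\frac{w_{i,n}\,dz^2}{z-z_{i,n}}
=\sum_i\sum_{n=1}^{k_i}w_{i,n}\left[\frac1{z-z_{i,n}}-\frac{L_1(z_{i,n-1})}{z-v_1}-\frac{L_2(z_{i,n-1})}{z-v_2}\right]dz^2 .$$

The second equality is the assumed relation. By (7) each bracket is $O(z^{-3})$, so $\psi$ has only simple poles on the sphere. A critical value has no noncritical preimage, so the residue of $\psi$ at $v_i$ is $\xi_i$. In particular $\psi\ne0$.

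The push-forward $f_*$ turns a residue $w$ at a point $z\notin E$ into the residue $w/f'(z)$ at $f(z)$. Hence $\rho f_*\psi-\psi$ has at most simple poles at $v_1,v_2,\infty$ and no other poles. A nonzero quadratic differential on the sphere has at least four poles, counted with multiplicity, so $\rho f_*\psi=\psi$.

The triangle inequality gives $\int|f_*\psi|\le\int|\psi|$. Thus $\rho=1$ and equality holds. Equality forces the pull-back of $\psi$ by $z\mapsto1/z$ to be a positive multiple of $\psi$, and hence to equal $\psi$. Therefore $f^*\psi=f^*f_*\psi=2\psi$.

It follows that critical points are not poles of $\psi$, and that $f$ maps poles to poles. Choose $i$ with $\xi_i\neq0$. The orbit of the pole $v_i$ must enter $E$ at $0$, so $\infty$ is a pole. Pull-back multiplies the residue at this fixed point by the multiplier $-1/\epsilon^2$, which differs from $2$. This is a contradiction. ∎

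**Lemma 4.** *For a finite itinerary $W$, the set $\Gamma=\{\iota(v_i)=W\}$ is a smooth one-dimensional submanifold of $H$. None of its components is a closed loop, and $h$ is monotone along each of them.*

*Proof.* Take $i=1$; the other case is symmetric. Locally $\Gamma$ is a level set of $f^{k_1}(v_1)$, so it is smooth, with nonzero normal field $D_1(1)$. Along a simple closed curve, a normal field has winding number $\pm1$. But $D_1(\rho)$ deforms this field through nonvanishing fields to the constant $\mathbf e_1$. So there are no loops.

Orient $\Gamma$ by the tangent vector $t$ with $\det(D_1(1),t)>0$. Where $\iota(v_2)$ is also finite, $\det(D_1(\rho),D_2(\rho))$ never vanishes and equals $1$ at $\rho=0$. Hence $D_2(1)\cdot t>0$, which means that $\iota(v_2)$ increases strictly through that parameter. At a parameter where the first $n$ symbols of $\iota(v_2)$ are intervals, these symbols are locally constant. So every truncation of $\iota(v_2)$ is nondecreasing along the component, and Lemma 2 applies. ∎

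Monotonicity along such curves goes back to [3, 19]. In the unimodal region, loops were excluded in [9] by means of density of hyperbolicity. The winding number argument avoids that result.

**Lemma 5.** *No component of $\{h\ge\beta\}$ or of $\{h\le\beta\}$ in $H$ is compact.*

*Proof.* We treat the first set; the second is similar. In a locally compact Hausdorff space, a compact component has a compact open neighborhood. So a compact component of $\{h\geq\beta\}$ lies in a relatively compact open subset of $H$ on whose boundary $h<\beta$. For some $\beta'<\beta$, the set $\{h>\beta'\}$ then has a component $U$ with compact closure in $H$.

The entropy is not constant on $U$. If both critical itineraries were infinite throughout $U$, they would be constant on $U$, and so would $h$ by Lemma 2. We may therefore choose a point of $U$ and an index $i$ for which $W=\iota(v_i)$ is finite and as short as possible.

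From this point follow $\Gamma=\{\iota(v_i)=W\}$ in a direction in which $h$ does not decrease. The curve stays in $U$ and is not a loop, so its end accumulates at a point $P\notin\Gamma$ of $\overline U$. Since $h(P)>\beta'$, we have $P\in U$. By continuity, the only way for $P$ to lie outside $\Gamma$ is that the orbit of $v_i$ meets $E$ earlier. This contradicts the choice of $W$. ∎

### d. Rational rotation numbers

We return to the coordinate $x$. The homeomorphism (5) is now $g=f$ on $\overline K$ and $g=\tau-2/x$ on $J$. On the base it becomes $\tau-1/x$. Lift $g$ through $x=-\cot\pi\theta$ to a map $\tilde g$ of $\mathbb R$ with $0<\tilde g(0)<1$. The points $c_1,c_2$ lift to $-d,d$, where $d=\pi^{-1}\arctan\epsilon$, and $J$ lifts to $(-d,d)$.

The lift increases with $\tau$, strictly except at the pole $x=0$. As $\tau$ runs through $\mathbb R$, the points $\tilde g^q(\pm d)$ increase strictly from $0$ to $q$. So for each reduced fraction $r=p/q\in(0,1)$, the conditions

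$$\begin{aligned}
\tau=\tau_r^-(\epsilon)&\iff\tilde g^q(d)=p-d, &\qquad \tau=\sigma_r^-(\epsilon)&\iff\tilde g^q(d)=p+d,\\
\tau=\tau_r^+(\epsilon)&\iff\tilde g^q(-d)=p+d, & \tau=\sigma_r^+(\epsilon)&\iff\tilde g^q(-d)=p-d
\end{aligned}\tag{9}$$

define four continuous functions of $\epsilon\ge0$. At $\epsilon=0$ they all equal $\tau_r=-2\cos\pi r$. The reflection $(x,\tau)\mapsto(-x,-\tau)$ replaces $r$ by $1-r$ and exchanges the superscripts. Each statement below thus has a mirror image.

Call a parameter a *center* if $c_1$ and $c_2$ lie on one $g$-cycle that avoids $J$. Filom and Pilgrim [11, Proposition 3.2] proved the following. For each $r$ there is exactly one real quadratic rational map, up to orientation-preserving real conjugacy, that has a pair of nonreal fixed points and has its critical points adjacent on a real cycle of rotation number $r$.

The finite fixed points of (6) are the zeros of

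$$Q(x)=(1+\epsilon^2)x^2-\tau x+1.$$

If they are real, one of them lies in $K$ and is fixed by $g$. Hence $Q>0$ whenever $g$ has rotation number in $(0,1)$. In that case a real conjugacy between two maps (6) must fix $\infty$, and if it preserves orientation it is the identity. So there is exactly one center $P_r$ of rotation number $r$. We denote its $\epsilon$-coordinate by $\epsilon_r$. By Lemma 1, $h(P_r)=h_q$. The apex is $P_{1/2}$.

Reduced fractions $p/q<l/k$ are *neighbors* if $lq-kp=1$. A fraction in $(0,1)$ has exactly one left and one right neighbor of smaller denominator, its *parents*. Label the lifts of a cycle of rotation number $p/q$ through $c_1$ in increasing order, so that

$$\theta_0=-d,\qquad\theta_{i+q}=\theta_i+1,\qquad\tilde g(\theta_i)=\theta_{i+p}.\tag{10}$$

The parameter is a center exactly when $\theta_1=d$. Hence $P_r$ lies on the graph of $\tau_s^-$ if and only if $s$ is a right neighbor of $r$.

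**Lemma 6.** *Let $s=l/k\in(0,1)$ have $l\ge2$ and left parent $r$. The graph of $\tau_s^-$ over $(0,\epsilon_r]$ lies in $\Delta$ and ends at $P_r$, and $h$ is monotone along it. It contains $P_{r'}$ for every left neighbor $r'$ of $s$.*

*Proof.* On the graph we have $g^k(c_2)=c_1$. Call $\epsilon>0$ *good* if $g^j(c_2)\in K$ for $0<j<k$. The good set is open and contains all small $\epsilon$. At a positive boundary point of this set, these iterates lie in $\overline K$ and one of them is critical. That parameter is a center of period less than $k$, so it is $P_r$.

For good $\epsilon$ we have $f(c_2)<c_1$. Suppose that $f(c_1)\le c_2$. Then $f$ maps $[0,c_1)$ outside $\overline K$, so the iterates $g^j(c_2)$ with $0<j<k$ are all negative. Their lifts stay in $(0,1/2)$, which forces $l=1$. Hence good parameters lie in $\Delta$. The good set is thus bounded, and so it equals $(0,\epsilon_r)$.

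For good $\epsilon$ the iterates $g^j(c_2)$, $0\le j\le k$, form an $f$-orbit that avoids $0$. The itinerary of $v_2$ is therefore a fixed finite word, and Lemma 4 gives monotonicity. Finally, if $r'\neq r$, then $P_{r'}$ has period greater than $k$, so it is a good parameter. ∎

**Lemma 7.** *Let $r=p/q$ and $T_r=\{0<\epsilon\le\epsilon_r,\ \sigma_r^-(\epsilon)\le\tau\le\sigma_r^+(\epsilon)\}$. Then $T_r\subset\Delta$, and $h=h_q$ on $T_r$. For $0<\epsilon<\epsilon_r$ we have $\sigma_r^-<\sigma_r^+$, and the right neighbors $s_n=(l_0+np)/(k_0+nq)$ of $r$ satisfy $\tau_{s_n}^-(\epsilon)\to\sigma_r^+(\epsilon)$ from above.*

*Proof.* Direct expansion gives

$$Q(f(x))=Q(x)\left[f'(x)+\frac{\epsilon^2Q(x)}{x^2}\right].\tag{11}$$

So when $Q>0$, the map $f$ strictly contracts the metric $|dx|/Q(x)$ on $\overline K$.

Let $\tau=\sigma_r^+(\epsilon)$ and use the labels (10). We have $d<\theta_1$ for small $\epsilon$, and equality occurs only at $P_r$. Thus $d<\theta_1$ for all $\epsilon<\epsilon_r$. The interval $[d,\theta_1]$ and its first $q-1$ images project into $\overline K$. The increasing map $\Psi=\tilde g^q-p$ fixes $\theta_1$, so the contraction gives

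$$\Psi(\theta)>\theta\qquad(d\le\theta<\theta_1).\tag{12}$$

Taking $\theta=d$ shows that $\sigma_r^-<\sigma_r^+$.

For integers $k\ge1$ and $l$ with $l/k>r$, we have

$$\tilde g^k(d)<\theta_{1+kp}\le\theta_{lq}=l-d.$$

The inequality $\tilde g^k(d)<l-d$ persists for smaller $\tau$. Its mirror image is $\tilde g^k(-d)>l+d$, valid for $l/k<r$ and $\tau\ge\sigma_r^-$. Hence on $T_r$ we have $g^k(J)\cap J=\emptyset$ for $0<k<q$, and the case $k=1$ gives $T_r\subset\Delta$. By (9) we also have $g^q(J)\supset J$ there, so $h=h_q$ by Lemma 1.

The same inequality shows that $\tau^-_{s_n}>\sigma_r^+$. Now keep the numbers $\theta_i$ and take any $\tau>\sigma_r^+$. By (12), the new map $\Psi$ exceeds the identity on all of $[d,\theta_1]$, so $\Psi^n(d)>\theta_1$ for large $n$. Then

$$\tilde g^{k_0+nq}(d)>\theta_{1+k_0p}+np=l_0+np-d,$$

that is, $\tau>\tau^-_{s_n}$. ∎

### e. Proof of Theorem 2

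Write $\Delta^+=\Delta\cap\{h\ge\beta\}$ and $\Delta^-=\Delta\cap\{h\le\beta\}$. By Lemma 5, each component of either set meets a side, is unbounded, or accumulates at the base.

*The sides.* At a point of $\Delta$ with $\tau\ge3$ we have $\epsilon<1/3$, so $f$ has a positive fixed point $x_0\le f(c_1)$. The interval $[x_0,c_1]$ is invariant and contains $G$. Hence $J$ never returns under $g$, and $h=\log2$ by Lemma 1. The same holds for $\tau\le-3$. By Lemma 4, $h$ runs monotonically along each side from $0$ at the apex to $\log2$.

*Barriers.* Let $r=p/q>1/2$. If its right parent is $1$, then $P_r$ lies on a side. Otherwise the right parent has numerator at least $2$, and Lemma 6 joins $P_r$ to a center of smaller period. By induction and reflection, every $P_r$ is joined to the apex by a path in $\Delta$ along which $\epsilon$ increases and $h\le h_q$. Adding the graph of $\sigma_r^+$ over $(0,\epsilon_r]$ gives the graph of a continuous function of $\epsilon$. It runs from $(\tau_r,0)$ to the apex, and $h\le h_q$ on it. We call it the *barrier* of $r$. The idea of separating isentropes by such curves comes from [11].

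*Traps.* Let $s_n'$ and $s_n$ be the left and right neighbors of $r=p/q$. For large $n$ put

$$V_n=\{0<\epsilon<\epsilon_r,\ \ \tau^+_{s_n'}(\epsilon)<\tau<\tau^-_{s_n}(\epsilon)\}.$$

This set contains a half-disc about $(\tau_r,0)$. Its boundary in $H$ consists of two arcs from $P_r$ to the base. By Lemma 6 and Theorem 1(i), these arcs lie in $\Delta$ and $h$ is nondecreasing along them toward the base. By Lemma 7, a point outside $T_r$ lies outside $V_n$ for large $n$. Therefore:

(∗) A connected set that accumulates at $(\tau_r,0)$ and is not contained in $T_r$ meets $\partial V_n$ for all large $n$.

*The set $\Delta^-$.* A component $Y$ of $\Delta^-$ is bounded. If it meets a side, it contains the apex. Otherwise it accumulates at a base point. By Theorem 1(i), this point is some $(\tau_r,0)$ with $r=p/q$ and $h_q\le\beta$. Either $Y$ meets the connected set $T_r\subset\Delta^-$, or by (∗) it meets some $\partial V_n$. In both cases $Y$ contains $P_r$, hence the barrier of $r$, hence the apex. So $\Delta^-$ is connected.

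*The set $\Delta^+$.* Let $R$ be the set of base points $(\tau_r,0)$ for which $r$ has denominator at most $m$. It has $N_m-1$ elements and cuts the base into $N_m$ open intervals $I$. By Theorem 1(i), each point of $I$ has a half-disc neighborhood on which $h\ge h_{m+1}\ge\beta$. These half-discs lie in a single component $Y_I$ of $\Delta^+$. The barriers issuing from $R$ have $h\le h_m<\beta$, so the $Y_I$ are distinct.

Now let $Y$ be any component of $\Delta^+$. If $Y$ is unbounded or meets a side, it is one of the two outermost $Y_I$. If it accumulates at a point of $I$, it is $Y_I$. Suppose finally that it accumulates at $(\tau_r,0)\in R$. It misses $T_r$, so by (∗) it meets $\partial V_n$ for all large $n$. It then contains the rest of that boundary arc, down to a base point outside $R$. So again $Y$ is some $Y_I$, and $\Delta^+$ has exactly $N_m$ components.

*The level set.* Since $\Delta$ is connected, each $Y_I$ meets $\Delta^-$. So $Z_I=\Delta^-\cup\bigcup_{I'\ne I}Y_{I'}$ is closed and connected, and $\Delta=Y_I\cup Z_I$. The space $\Delta$ is homeomorphic to a closed half-plane. It is therefore unicoherent: two closed connected sets that cover it have connected intersection [20]. Hence $Y_I\cap Z_I=Y_I\cap\{h=\beta\}$ is nonempty and connected. This proves (i).

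*Moduli space.* Entropies in $(0,\log2)$ occur only in the unimodal region and the two bimodal regions [7, 8]. A $(+-+)$ map has exactly one fixed point in its decreasing lap. The closed $(+-+)$ region is therefore the quotient of $\Delta$ by $\tau\mapsto-\tau$. The axis $\tau=0$ of $\Delta$ lies in $T_{1/2}$, where $h=0$. So the isentrope has $N_m/2$ components in this region. It meets the side, which is the common boundary with the unimodal region, in a nonempty connected set.

The isentrope is connected in the unimodal region [9, Theorem 1.1] and in the $(-+-)$ region [8]. These two regions meet along the line of quadratic polynomials. It does not matter whether the two boundary lines are included in these statements. Indeed, $h$ is monotone on each line, and the intermediate value theorem on nearby parallel segments shows that the level set on the line touches the level set on either side. So the part of the isentrope in these two regions is connected, and it attaches to exactly one of the $N_m/2$ components. This proves (ii). ∎

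## 4. Aperiodic maps

Following [6], we call a map *aperiodic* if it has no periodic point in $\mathbb R$.

**Theorem 3.** *A map (3) with $AC\ne0$ is aperiodic if and only if*

$$|A|\ge1\ \text{ and }\ B^2<4(A-1)C,\qquad\text{or}\qquad A=1,\ B=0,\ C>0.\tag{13}$$

*In that case $h=0$, and every orbit that avoids the pole satisfies $|y_n|\to\infty$ and $y_{n+1}/y_n\to A$. If $|A|=1$, then $|y_n|\sim\sqrt{2|C|n}$.*

*Proof.* If $AC<0$, then $F^3$ has degree $\pm8$ on the circle and so has at least seven fixed points. Let $AC>0$. The finite fixed points solve $(A-1)y^2+By+C=0$. There are none exactly when $A=1$ and $B=0$, or when $B^2<4(A-1)C$. The latter requires $A>1$ or $A<0$.

Distinct points $y,y'$ form a 2-cycle exactly when $y+y'=-B/A$ and $(A+1)yy'=C$. So a real 2-cycle exists if and only if $A\ne-1$ and

$$B^2>\frac{4A^2C}{A+1}=4(A-1)C+\frac{4C}{A+1}.\tag{14}$$

This always holds for $-1<A<0$, because the right side is negative. For $A\ge1$ or $A<-1$ the last term is positive, so (14) fails when there is no finite fixed point. Thus (13) says precisely that there are no finite points of period 1 or 2.

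By Coppel's theorem [21], every orbit of a continuous map of a compact interval without 2-cycles converges to a fixed point. Applied to the interval $F(\hat{\mathbb R})$, this shows that under (13) all orbits tend to $\infty$. Hence $F$ is aperiodic, $h=0$, and $y_{n+1}/y_n\to A$. If $|A|=1$, then $u_n=y_n-B/2$ satisfies $u_{n+1}=Au_n+C/y_n$. So $u_{n+1}^2-u_n^2\to2|C|$, which gives the stated rate. ∎

The aperiodic example of [6], with $(a,b,c)=(2,\frac52,\frac32)$ and $\tilde\mu=-1$, has $(A,B,C)=(-1,0,-\frac12)$. Its entropy is zero, and its orbits grow as $|x_n|\sim\sqrt n$.

It is conjectured in [6] that (2) has all periods whenever $\tilde\mu=(c-a)/(b-a)$ and $|\tilde\mu|<1$. This fails for $(a,b,c)=(3,5,2)$ and $\tilde\mu=-\frac12$. There $F(y)=-\frac12(y+3/y)$, so $|y_n|$ follows Heron's iteration for $\sqrt3$. The only cycle in $\mathbb R$ is $\{\pm\sqrt3\}$.

## 5. Conclusions

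The routes to chaos without period-doubling reported in [6] arise from a drop in the degree of the map. At a Möbius map, the period $q$ of the lost pole determines the possible jumps of the entropy, which fill $[h_q,\log2]$.

The same degenerate maps determine the global picture. Each fraction $p/q\in(0,\frac12]$ with $h_q<\beta$ accounts for one component of the isentrope $h=\beta$ in moduli space, and there are no other components. The threshold of Filom and Pilgrim is therefore sharp. Since $\log2-h_m\sim2^{-m}$ and $N_m\sim3m^2/\pi^2$, the number of components grows as

$$\frac{3}{2\pi^2}\left(\log_2\frac1{\log2-\beta}\right)^2\qquad(\beta\to\log2).$$

The aperiodic maps, by contrast, form the explicit set (13), and none of them has positive entropy.
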